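\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}

\begin{document}

\begin{center}
\textbf{A short proof of the mean field limit for 2D fermions filling several Landau levels}\\[0.4cm]
Claude. Autonomous unpublished manuscript\\[0.7cm]
\end{center}

\noindent\textbf{Abstract:}\\[0.2cm]
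P\'erice found the ground state energy and the limiting densities of $N$ interacting fermions on a torus, when a strong magnetic field leaves finitely many Landau levels full and one partly occupied. We give a short, self-contained proof of his theorems. It conditions on the positions of $\sqrt N$ particles and applies a single one-body inequality to the others. It uses neither phase space densities nor a de Finetti theorem, and it removes the hypothesis $\hbar\ll N^{-1/4}$.

\section{Context and result}

\subsection{Model}

In two dimensions, a constant magnetic field splits the kinetic energy into equally spaced Landau levels. Density functionals for many fermions in such a field were derived by Lieb, Solovej and Yngvason \cite{LSY}. Mean field limits with general interactions were obtained by Fournais, Lewin and Solovej \cite{FLS} and, for strong fields in three dimensions, by Fournais and Madsen \cite{FM}. P\'erice \cite{P} treated the regime suggested by the quantum Hall effect, where the gap dominates the potentials and the number of full levels stays fixed. Our purpose is to prove his result by simpler means.

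\begin{notation}[Model]
Let $\Omega=[0,L]^2$ and $\mathbb T=\mathbb R^2/L\mathbb Z^2$. Let $A\in C^\infty(\mathbb R^2,\mathbb R^2)$ satisfy $\partial_1A_2-\partial_2A_1=1$. For $\hbar,b>0$, set
\[
\sL=(i\hbar\nabla+bA)^2,\qquad d=\frac{bL^2}{2\pi\hbar},
\]
and assume that $d$ is an integer. A function $u$ on $\mathbb R^2$ is \emph{magnetic periodic} if $u=e^{i\varphi_z}u(\cdot-z)$ for $z=(L,0)$ and $z=(0,L)$, where the $\varphi_z$ are chosen real functions with $\hbar\nabla\varphi_z=b\,(A-A(\cdot-z))$. This is the boundary condition for $\sL$ on $L^2(\Omega)$. Given real potentials $V,w\in L^2(\mathbb T)$ with $w$ even, let
\[
\sH_N=\sum_{j=1}^N\big(\sL_{x_j}+V(x_j)\big)+\frac2{N-1}\sum_{i<j}w(x_i-x_j).
\]
A \emph{state} is an antisymmetric function $\psi$, normalized in $L^2(\Omega^N)$, which is locally $H^1$ and magnetic periodic in each variable. Since $H^1(\Omega)\subset L^4(\Omega)$, the quadratic form $\langle\psi,\sH_N\psi\rangle$ is defined on states. Its infimum is $E_N^0$.
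\end{notation}

Our trial states will be smooth, so it makes no difference if the infimum is taken over $H^2$ states, as in \cite{P}.

\begin{notation}[Scaling]
Fix an integer $q\ge0$ and $r\in[0,1)$ with $\nu:=q+r>0$. The parameters $\hbar,b$ depend on $N$, and as $N\to\infty$,
\begin{equation}\label{scaling}
\hbar b\to\infty,\qquad \frac Nd=\nu+o\Big(\frac1{\hbar b}\Big).
\end{equation}
\end{notation}

As $\hbar b=2\pi d\hbar^2/L^2$, the first condition reads $\hbar\gg N^{-1/2}$. The additional assumptions of \cite{P}, namely $\hbar\ll N^{-1/4}$ and $w$ radial, are not needed.

\subsection{Semi-classical limit model}

\begin{notation}[Electrostatic model]
For real $\rho\in L^2(\Omega)$, let
\[
\cE[\rho]=\int_\Omega V\rho+\iint_{\Omega^2}w(x-y)\rho(x)\rho(y)\,dx\,dy .
\]
The admissible densities of the partly occupied level, and their least energy, are
\[
\mathcal D_{qLL}=\Big\{\rho:\ 0\le\rho\le\frac1{\nu L^2},\ \int_\Omega\rho=\frac r\nu\Big\},
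\qquad E^0_{qLL}=\inf_{\mathcal D_{qLL}}\cE .
\]
We also need the constants
\[
E^{q,r}=\frac{q^2+2qr+r}{\nu},\qquad
E_V^{q,r}=\frac q{\nu L^2}\int_\Omega V,\qquad
E_w^{q,r}=\frac{q^2+2qr}{\nu^2L^4}\iint_{\Omega^2}w(x-y)\,dx\,dy .
\]
\end{notation}

Adding the uniform density of the $q$ full levels gives the set of total densities
\[
\cK=\frac q{\nu L^2}+\mathcal D_{qLL}
=\Big\{\sigma:\ \frac q{\nu L^2}\le\sigma\le\frac{q+1}{\nu L^2},\ \int_\Omega\sigma=1\Big\}.
\]
For $\rho\in\mathcal D_{qLL}$, expanding the quadratic term yields
\begin{equation}\label{shift}
\cE\Big[\frac q{\nu L^2}+\rho\Big]=E_V^{q,r}+E_w^{q,r}+\cE[\rho],
\qquad\text{so}\qquad
e:=\inf_\cK\cE=E_V^{q,r}+E_w^{q,r}+E_{qLL}^0 .
\end{equation}

\subsection{Main results}

\begin{theorem}[Mean field limit]\label{th:main}
Under \eqref{scaling},
\[
\frac{E_N^0}N=\hbar b\,E^{q,r}+E_V^{q,r}+E_w^{q,r}+E_{qLL}^0+o(1).
\]
\end{theorem}

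The same argument identifies the limiting densities.

\begin{notation}[Reduced densities]
The $k$-th marginal of the probability density $|\psi|^2$ is denoted by $\rho_\psi^{(k)}$. The one-body density matrix $\gamma_\psi=N\Tr_{2,\dots,N}|\psi\rangle\langle\psi|$ has trace $N$, and the Pauli principle states that $0\le\gamma_\psi\le1$. A trace class operator $\gamma=\sum_j\lambda_j|u_j\rangle\langle u_j|\geq 0$ has density $\rho_\gamma=\sum_j\lambda_j|u_j|^2$.
\end{notation}

\begin{theorem}[Convergence of the densities]\label{th:dens}
Assume \eqref{scaling}, and let $\psi_N$ be states with $\langle\psi_N,\sH_N\psi_N\rangle=E_N^0+o(N)$. There are a subsequence and a probability measure $\mu$, carried by the minimizers of $\cE$ on $\mathcal D_{qLL}$, such that for all $k\ge1$, as Radon measures on $\Omega^k$,
\[
\rho_{\psi_N}^{(k)}\overset{*}{\rightharpoonup}\int_{\mathcal D_{qLL}}\Big(\frac q{\nu L^2}+\rho\Big)^{\otimes k}d\mu(\rho).
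\]
\end{theorem}

These contain the two main theorems of \cite{P}, where a subsequence is likewise extracted in the proof. Remark~\ref{rem:L1} extends Theorem~\ref{th:main} to potentials whose positive parts are only integrable, as anticipated in \cite{P}.

\subsection{Method and earlier work}

The proof in \cite{P}, the only earlier one we know, follows the phase space method of \cite{FLS}. It uses explicit eigenfunctions and kernel asymptotics, a Lieb--Thirring inequality obtained from diamagnetic bounds on Green functions, Husimi functions, Lieb's variational principle and the Hewitt--Savage theorem. A quantitative variant of that method, based on the Diaconis--Freedman theorem \cite{DF}, has been applied to other models in \cite{GR,G}.

We stay in position space and rely on two facts.
\begin{itemize}
\item The kinetic energy above the filled levels controls, in $L^2$, how far the density leaves the interval allowed in $\cK$. This one inequality gives both pointwise constraints and also handles the singularities of $V$ and $w$.
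\item Given the positions of $\sqrt N$ particles, the others are still fermions, so that inequality applies to their conditional density. By exchangeability, the potential energy is close to the mean of $\cE$ over these conditional densities, whatever the sign of $w$.
\end{itemize}

Both facts have precedents. The first is an analogue, for Landau levels, of the positive density inequality of Frank, Lewin, Lieb and Seiringer \cite{FLLS}, and we prove it by Rumin's method \cite{R}. A related inequality for the lowest level is in \cite{LSY}. Freezing one group of particles goes back to L\'evy-Leblond \cite{LL} and is used in \cite{LY,FLS}. Conditioning as a way to remove correlations appears in \cite{RT,BH}, and the use of empirical measures comes from \cite{DF}. In the upper bound, we use an elementary case of the Toeplitz calculus on Landau levels (see \cite{C}) and the idea, familiar from \cite{L}, of viewing a density matrix as an average of projectors. No result of these papers is used in the proofs.

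\subsection{Organisation of the paper}

Section~\ref{sec:quant} recalls the Landau levels, and Section~\ref{sec:proj} estimates their densities. The one-body inequality is proved in Section~\ref{sec:LT} and applied to conditional densities in Section~\ref{sec:cond}. Section~\ref{sec:MF} contains the upper bound, the lower bound and the proofs of the theorems.

From now on $L=1$. This is achieved by a dilation, which replaces $(\hbar,b)$ by $(\hbar/L,bL)$ and preserves $\hbar b$ and $d$. We take $N$ large, write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and set $\hat f(p)=\int_\Omega f(x)e^{-2\pi ip\cdot x}dx$ for $p\in\mathbb Z^2$. Constants $C$ do not depend on $N$.

\section{Quantization}\label{sec:quant}

This section recalls the standard diagonalization of $\sL$ and rewrites the energy accordingly.

\subsection{Landau levels}

Write $x=(s,t)$. The potential $A$ differs from $(-t,0)$ by a gradient. After a gauge transformation, which changes no density, we may therefore assume that $A=(-t,0)+c$ and that the boundary conditions are
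\[
u(s+1,t)=u(s,t),\qquad u(s,t+1)=e^{-2\pi ids}u(s,t).
\]
The constant vector $c$ absorbs the constant phases left free in the $\varphi_z$. Put $D=\nabla-2\pi idA$, so that $\sL=-\hbar^2(D_1^2+D_2^2)$ and $\hbar b=2\pi d\hbar^2$.

Expand $u=\sum_{j\in\mathbb Z}u_j(t)e^{2\pi ijs}$. The second boundary condition becomes $u_j(t+1)=u_{j+d}(t)$, so $u\mapsto(u_0,\dots,u_{d-1})$ is unitary from $L^2(\Omega)$ onto $L^2(\mathbb R)^d$. On $u_j$, the operators $D_1$ and $D_2$ act as $2\pi id\,(t+j/d-c_1)$ and $\partial_t-2\pi idc_2$. Thus $\sL$ is a direct sum of $d$ harmonic oscillators:
\[
\sL=\hbar b\,(2\mathcal N+1),
\]
where $\mathcal N$ has eigenvalues $0,1,2,\dots$, each of multiplicity $d$, and smooth eigenfunctions. Let $P_n$ be the projector onto the levels $0,\dots,n-1$. It has rank $nd$, and $P_0=0$.

We need two further facts. First, $D_1$ and $D_2$ are linear combinations of the ladder operators, so they map $\operatorname{Ran}P_n$ into $\operatorname{Ran}P_{n+1}$. Also $\|D_1u\|_2^2+\|D_2u\|_2^2=2\pi d\,\langle u,(2\mathcal N+1)u\rangle$. For $n\ge1$ and a unit vector $u\in\operatorname{Ran}P_n$, it follows that
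\begin{equation}\label{bernstein}
\|D_ju\|_2\le\kappa,\qquad\|D_1D_2u\|_2\le\kappa^2,\qquad\text{where }\kappa=\sqrt{6\pi nd}.
\end{equation}
Second, the unitary maps $u\mapsto u(s+1/d,t)$ and $u\mapsto e^{2\pi is}u(s,t+1/d)$ preserve the boundary conditions and commute with $D$, hence with $P_n$. Therefore $\rho_{P_n}$ has period $1/d$ in both variables.

\subsection{Excitation energy}

\begin{notation}[Excitation energy]
For a trace class operator $0\le\gamma\le1$, let
\begin{equation}\label{X}
\cX[\gamma]=\sum_{n>q}\Tr\big[(1-P_n)\gamma\big]+\sum_{n=0}^{q}\Tr\big[P_n(1-\gamma)\big]\ \ge0 .
\end{equation}
For a state $\psi$, let $\cU[\psi]=\int V\rho_\psi^{(1)}+\iint w(x-y)\rho_\psi^{(2)}(x,y)\,dx\,dy$.
\end{notation}

Since $\mathcal N-q=\sum_{n>q}(1-P_n)-\sum_{n\le q}P_n$, we have
\[
\cX[\gamma]=\Tr[(\mathcal N-q)\gamma]+\tfrac12q(q+1)d .
\]
Moreover $E^{q,r}=2q+1-q(q+1)/\nu$. Every state therefore satisfies
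\begin{equation}\label{energy}
\frac{\langle\psi,\sH_N\psi\rangle}N=\hbar b\,E^{q,r}+2\hbar b\,\frac{\cX[\gamma_\psi]}N+\cU[\psi]+o(1).
\end{equation}
The remainder equals $\hbar b\,q(q+1)(1/\nu-d/N)$. It is independent of $\psi$ and tends to zero by \eqref{scaling}.

\section{Projectors on Landau levels}\label{sec:proj}

In this section, one Sobolev inequality used at two scales gives all we need about $\rho_{P_n}$.

\begin{lemma}[Density of the first $n$ levels]\label{lem:proj}
For all $n\ge0$ and $d\ge1$,
\[
\|\rho_{P_n}\|_\infty\le C_0\,nd,\qquad
\Big\|\frac{\rho_{P_n}}d-n\Big\|_\infty\le\frac{C(n)}{\sqrt d},
\]
where $C_0=54\pi$ and $C(n)$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $1/\ell$ be a positive integer. If a smooth real function $g$ has period $\ell$ in both variables, then
\begin{equation}\label{sobolev}
\Big\|g-\int_\Omega g\Big\|_\infty\le\ell\,\|\partial_1g\|_1+\ell\,\|\partial_2g\|_1+\ell^2\|\partial_1\partial_2g\|_1 .
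\end{equation}
Indeed, an $\ell$-periodic function $h$ of one variable satisfies $|h-\int_0^1h|\le\ell\int_0^1|h'|$. Apply this to each term of
\[
1-J_1J_2=(1-J_1)J_2+(1-J_2)J_1+(1-J_1)(1-J_2),
\]
where $J_j$ is the average over the $j$-th variable.

Let $n\ge1$ and let $u\in\operatorname{Ran}P_n$ be a unit vector. Since $A$ is real,
\[
\partial_j|u|^2=2\operatorname{Re}(\bar u\,D_ju),\qquad
\partial_1\partial_2|u|^2=2\operatorname{Re}\big(\overline{D_1u}\,D_2u+\bar u\,D_1D_2u\big).
\]
By \eqref{bernstein}, these functions have $L^1$ norms at most $2\kappa$ and $4\kappa^2$.

Take $g=|u|^2$ and $\ell=1$ in \eqref{sobolev}. This gives $\|u\|_\infty^2\le(1+2\kappa)^2\le9\kappa^2=C_0nd$. The first bound follows, because $\rho_{P_n}(x)$ is the maximum of $|u(x)|^2$ over all such $u$.

Next take $g=\rho_{P_n}$, which is a sum of $nd$ functions $|u|^2$, and $\ell=1/d$. This gives $\|\rho_{P_n}-nd\|_\infty\le nd\,(4\kappa/d+4\kappa^2/d^2)$, which implies the second bound.
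\end{proof}

\section{A Lieb--Thirring inequality}\label{sec:LT}

We now show that a small excitation energy confines the density between those of $q$ and of $q+1$ full levels.

\begin{theorem}[Two-sided kinetic energy inequality]\label{th:LT}
There is a constant $C$, depending only on $q$, such that every trace class operator $0\le\gamma\le1$ satisfies
\[
\int_\Omega\dist\Big(\frac{\rho_\gamma(x)}d,\,[q,q+1]\Big)^2dx\le C\,\frac{1+\cX[\gamma]}d .
\]
\end{theorem}

\begin{proof}
For a Hilbert--Schmidt operator $K$, set $[K](x)=\|K(x,\cdot)\|_2=\rho_{KK^*}(x)^{1/2}$. Almost everywhere, $[K+K']\le[K]+[K']$, and $[KB]\le[K]$ if $\|B\|\le1$. For $P=P_n$ we obtain
\begin{align*}
\sqrt{\rho_\gamma}&\le[P\gamma^{1/2}]+[(1-P)\gamma^{1/2}]\le\sqrt{\rho_P}+[(1-P)\gamma^{1/2}],\\
\sqrt{\rho_P}&\le[\gamma P]+[(1-\gamma)P]\le\sqrt{\rho_\gamma}+[(1-\gamma)P].
\end{align*}
Squaring, integrating and using $(1-\gamma)^2\le1-\gamma$ gives
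\[
\int(\sqrt{\rho_\gamma}-\sqrt{\rho_P})_+^2\le\Tr[(1-P)\gamma],\qquad
\int(\sqrt{\rho_P}-\sqrt{\rho_\gamma})_+^2\le\Tr[P(1-\gamma)].
\]
Put $a=\rho_\gamma/d$ and $p_n=\rho_{P_n}/d$, so that $p_n\le C_0n$. By \eqref{X},
\[
\int_\Omega F\le\frac{\cX[\gamma]}d,\qquad\text{where}\quad
F=(\sqrt{p_q}-\sqrt a)_+^2+\sum_{n>q}(\sqrt a-\sqrt{p_n})_+^2 .
\]
We claim that $\dist(a,[p_q,p_{q+1}])^2\le CF$ pointwise. Let $R=8C_0(q+1)$.
\begin{itemize}
\item If $a\le R$, keep only the terms of $F$ containing $p_q$ and $p_{q+1}$, and use $(\alpha-\beta)^2\le4R(\sqrt\alpha-\sqrt\beta)^2$ for $\alpha,\beta\in[0,R]$.
\item If $a>R$, the distance is at most $a$. There are at least $a/(8C_0)$ integers $n$ with $q<n\le a/(4C_0)$. Each has $p_n\le a/4$, and so contributes at least $a/4$ to $F$. Hence $F\ge a^2/(32C_0)$.
\end{itemize}
This proves the claim. By Lemma~\ref{lem:proj}, replacing $[p_q,p_{q+1}]$ with $[q,q+1]$ changes the distance by at most $Cd^{-1/2}$.
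\end{proof}

\section{Conditional densities}\label{sec:cond}

In this section we express the potential energy of an arbitrary state through one-body densities to which Theorem~\ref{th:LT} applies.

\begin{notation}[Conditioning]\label{not:cond}
Let $m=\lfloor\sqrt N\rfloor$ and $M=N-m\ge m$. Given a state $\psi$, regard $(x_1,\dots,x_N)$ as a random point with law $|\psi|^2$, and put
\[
Y=(x_{M+1},\dots,x_N),\qquad\mu_Y=\frac1m\sum_{j>M}\delta_{x_j}.
\]
Almost surely, $\psi(\cdot,Y)/\|\psi(\cdot,Y)\|_{L^2(\Omega^M)}$ is a normalized antisymmetric function of $M$ variables. Let $\gamma_Y$ be its one-body density matrix, so that $0\le\gamma_Y\le1$ and $\Tr\gamma_Y=M$. Then
\[
\rho_Y:=\rho_{\gamma_Y}/M
\]
is the conditional law, given $Y$, of each of $x_1,\dots,x_M$. Finally, let $I=[q/\nu,(q+1)/\nu]$ and $\eta_Y=\|\dist(\rho_Y(\cdot),I)\|_2$.
\end{notation}

\begin{lemma}[Properties of the conditional density]\label{lem:cond}
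For every state $\psi$ and every Borel function $f:\Omega\to\mathbb C$ with $|f|\le1$,
\begin{align}
\Ex\,\eta_Y^2&\le C\,\frac{\cX[\gamma_\psi]}N+o(1),\label{c1}\\
\Ex\,\Big|\int f\,d\mu_Y-\int f\rho_Y\Big|^2&\le\frac4m,\label{c2}\\
\big|\,\cU[\psi]-\Ex\,\cE[\rho_Y]\,\big|&\le\frac{2\|w\|_2}{\sqrt m}\,\big(\Ex\|\rho_Y\|_2^2\big)^{1/2}.\label{c3}
\end{align}
The constant $C$ and the term $o(1)$ do not depend on $\psi$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\Ex\,\gamma_Y=\frac MN\gamma_\psi$. Since $\cX$ is affine and $\cX[0]=q(q+1)d/2$,
\[
\Ex\,\cX[\gamma_Y]=\frac MN\,\cX[\gamma_\psi]+\frac mN\,\cX[0]\le\cX[\gamma_\psi]+Cm .
\]
We also have
\[
\dist(\rho_Y,I)\le\frac dM\dist\Big(\frac{\rho_{\gamma_Y}}d,[q,q+1]\Big)+(q+1)\Big|\frac dM-\frac1\nu\Big| .
\]
As $d/M\to1/\nu$ and $m/N\to0$, Theorem~\ref{th:LT} applied to $\gamma_Y$ gives \eqref{c1}. In particular, $\Ex\|\rho_Y\|_2^2$ is finite.

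For \eqref{c2}, let $Z=\sum_jc_jf(x_j)$, with $c_j=-1/M$ for $j\le M$ and $c_j=1/m$ for $j>M$. The law of the $x_j$ is symmetric and $\sum_jc_j=0$, so
\[
\Ex|Z|^2=\Big(\Ex|f(x_1)|^2-\Ex f(x_1)\overline{f(x_2)}\Big)\sum_jc_j^2\le2\Big(\frac1M+\frac1m\Big)\le\frac4m .
\]
Since $\Ex[Z\,|\,Y]=\int f\,d\mu_Y-\int f\rho_Y$, Jensen's inequality gives \eqref{c2}.

For \eqref{c3}, note first that $\int V\rho_\psi^{(1)}=\Ex\int V\rho_Y$. For each $j>M$, the interaction term of $\cU[\psi]$ equals $\Ex\,w(x_j-x_1)=\Ex\,(w*\rho_Y)(x_j)$. These expectations converge absolutely, because $|w|*\rho_Y\le\|w\|_2\|\rho_Y\|_2$. Average over $j>M$ and expand $w*\rho_Y$ in its absolutely convergent Fourier series:
\[
\cU[\psi]-\Ex\,\cE[\rho_Y]=\Ex\int(w*\rho_Y)\,(d\mu_Y-\rho_Y\,dx)
=\Ex\sum_p\hat w(p)\,\hat\rho_Y(p)\,\overline{\big(\hat\mu_Y(p)-\hat\rho_Y(p)\big)} .
\]
By the Cauchy--Schwarz inequality and \eqref{c2} with $f(x)=e^{-2\pi ip\cdot x}$, the modulus of the right side is at most
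\[
\frac2{\sqrt m}\sum_p|\hat w(p)|\,\big(\Ex|\hat\rho_Y(p)|^2\big)^{1/2}.
\]
The Cauchy--Schwarz inequality in $p$ and Parseval's identity now give \eqref{c3}.
\end{proof}

\section{Mean field limit}\label{sec:MF}

We will use two continuity properties of $\cE$. For probability densities $\rho,\sigma\in L^2(\Omega)$, Young's inequality gives
\begin{equation}\label{lip}
|\cE[\rho]|\le C\|\rho\|_2,\qquad
|\cE[\rho]-\cE[\sigma]|=\Big|\int\big(V+w*(\rho+\sigma)\big)(\rho-\sigma)\Big|\le C\|\rho-\sigma\|_2 .
\end{equation}
Moreover, $\cE$ is weakly continuous on bounded subsets of $L^2(\Omega)$, because its quadratic part is $\sum_p\hat w(p)|\hat\rho(p)|^2$ and $\hat w(p)\to0$ as $|p|\to\infty$.

\subsection{Energy upper bound}

\begin{proposition}[Upper bound]\label{prop:up}
For each $\sigma\in\cK$ there are Slater determinants $\psi_N$, with $\rho^{(1)}_{\psi_N}$ and $\rho^{(2)}_{\psi_N}$ uniformly bounded, such that
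\[
\frac{\langle\psi_N,\sH_N\psi_N\rangle}N=\hbar b\,E^{q,r}+\cE[\sigma]+o(1).
\]
\end{proposition}

\begin{proof}
Write $\sigma=(q+f)/\nu$, so that $0\le f\le1$. Let $\Pi=P_{q+1}-P_q$ and $T=\Pi f\Pi$.

\emph{The density of $T$.} For $g\in C^\infty(\mathbb T)$, the operator
\[
\big(\sL-(2q+1)\hbar b\big)g\Pi=[\sL,g]\Pi=-\hbar^2(2\nabla g\cdot D+\Delta g)\Pi
\]
has norm at most $C_g\hbar^2\sqrt d$, by \eqref{bernstein}. The gap between levels is $2\hbar b=4\pi d\hbar^2$, so $\|(1-\Pi)g\Pi\|\le C_gd^{-1/2}$. Since $\Pi$ has rank $d$, and $\rho_\Pi/d\to1$ uniformly by Lemma~\ref{lem:proj},
\begin{equation}\label{toeplitz}
\frac1d\int g\rho_T=\frac1d\Tr[f\Pi g\Pi]=\frac1d\int fg\rho_\Pi+O(d^{-1/2})\longrightarrow\int fg .
\end{equation}

\emph{Choice of the orbitals.} Write $T=\sum_{l=1}^d\lambda_l|u_l\rangle\langle u_l|$, where $(u_l)$ is an orthonormal basis of $\operatorname{Ran}\Pi$ and $0\le\lambda_l\le1$. Form a random set $S$ by including each $l$ independently with probability $\lambda_l$, and let $\rho_S=\sum_{l\in S}|u_l|^2$. Each coefficient $\hat\rho_S(p)$ has mean $\hat\rho_T(p)$ and variance at most $d$. We can therefore fix one $S$ for which
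\[
\sum_{p\in\mathbb Z^2}(1+|p|)^{-3}\,|\hat\rho_S(p)-\hat\rho_T(p)|^2\le Cd .
\]
By \eqref{toeplitz} and Lemma~\ref{lem:proj}, every Fourier coefficient of $(\rho_{P_q}+\rho_S)/N$ then converges to that of $\sigma$. The case $p=0$ shows that $qd+|S|=N+o(N)$.

Take an orthonormal basis of $\operatorname{Ran}P_q$ together with the $u_l$ for $l\in S$. If this family has fewer than $N$ members, add further $u_l$, which is possible because $N\le(q+1)d$. If it has more than $N$, delete members, beginning with the $u_l$. After $o(N)$ changes we have exactly $N$ orbitals. Let $\psi_N$ be their Slater determinant, and let $\Gamma=\gamma_{\psi_N}$ be the projector onto their span.

\emph{Kinetic energy.} If $N\ge qd$, then $P_q\le\Gamma\le P_{q+1}$ and $\cX[\Gamma]=0$. Otherwise $\Gamma\le P_q$ and $\cX[\Gamma]\le q(qd-N)\le q(\nu d-N)$. In both cases $\hbar b\,\cX[\Gamma]/N\to0$, by \eqref{scaling}.

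\emph{Potential energy.} We have $\rho_\Gamma\le\rho_{P_{q+1}}\le CN$. Changing $o(N)$ orbitals alters the density by $o(N)$ in $L^1$, so the Fourier coefficients of $\rho_\Gamma/N$ also converge to those of $\sigma$. Hence $\rho_\Gamma/N\rightharpoonup\sigma$ in $L^2$, and $\cE[\rho_\Gamma/N]\to\cE[\sigma]$. For a Slater determinant,
\[
\rho_{\psi_N}^{(1)}=\frac{\rho_\Gamma}N,\qquad
\rho_{\psi_N}^{(2)}(x,y)=\frac{\rho_\Gamma(x)\rho_\Gamma(y)-|\Gamma(x,y)|^2}{N(N-1)},
\]
and both are uniformly bounded. Since $|\Gamma(x,y)|^2\le\rho_\Gamma(x)\rho_\Gamma(y)\le CN^2$ and $\iint|\Gamma(x,y)|^2=N$, the exchange term satisfies
\[
\iint|w(x-y)|\,|\Gamma(x,y)|^2\le\|w\|_2\Big(\iint|\Gamma(x,y)|^4\Big)^{1/2}\le CN^{3/2}=o(N^2).
\]
Thus $\cU[\psi_N]\to\cE[\sigma]$, and \eqref{energy} gives the result.
\end{proof}

\subsection{Energy lower bound}

In the setting of Notation~\ref{not:cond}, let $\sigma_Y$ be the projection in $L^2$ of $\rho_Y$ onto the closed convex set $\cK$.

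\begin{proposition}[Lower bound]\label{prop:low}
Let $\psi_N$ be states with $\langle\psi_N,\sH_N\psi_N\rangle/N\le\hbar b\,E^{q,r}+C$. Then $\Ex\|\rho_Y-\sigma_Y\|_2\to0$, and
\[
\frac{\langle\psi_N,\sH_N\psi_N\rangle}N\ge\hbar b\,E^{q,r}+\Ex\,\cE[\sigma_Y]+o(1).
\]
\end{proposition}

\begin{proof}
Put $\xi_N=\cX[\gamma_{\psi_N}]/N$. By \eqref{c1}, $\Ex\|\rho_Y\|_2^2\le C(1+\xi_N)$. By \eqref{c3} and \eqref{lip}, it follows that $|\cU[\psi_N]|\le C\sqrt{1+\xi_N}$. The hypothesis and \eqref{energy} then give
\[
2\hbar b\,\xi_N\le C\sqrt{1+\xi_N}.
\]
As $\hbar b\to\infty$, this forces $\xi_N\to0$. Hence $\Ex\,\eta_Y^2\to0$, and $\Ex\|\rho_Y\|_2^2$ is bounded.

Let $\tilde\rho$ be the truncation of $\rho_Y$ to the interval $I$. Then $\|\rho_Y-\tilde\rho\|_2=\eta_Y$ and $|\int\tilde\rho-1|\le\eta_Y$. Since $1\in I$, some convex combination $\sigma$ of $\tilde\rho$ and one endpoint of $I$ has integral $1$, and so belongs to $\cK$. The difference $\sigma-\tilde\rho$ has constant sign, so $\|\sigma-\tilde\rho\|_1\le\eta_Y$. Also $\|\sigma-\tilde\rho\|_\infty\le1/\nu$. Therefore
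\[
\|\rho_Y-\sigma_Y\|_2\le\|\rho_Y-\sigma\|_2\le\eta_Y+\sqrt{\eta_Y/\nu},
\]
and the expectation of the right side tends to zero.

By \eqref{c3} and \eqref{lip}, we now have $\cU[\psi_N]=\Ex\,\cE[\sigma_Y]+o(1)$. Insert this in \eqref{energy} and use $\cX\ge0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{prop:up} gives $\limsup\,(E_N^0/N-\hbar b\,E^{q,r})\le e$. Almost minimizing states therefore satisfy the hypothesis of Proposition~\ref{prop:low}. Since $\cE[\sigma_Y]\ge e$, that proposition gives $\liminf\,(E_N^0/N-\hbar b\,E^{q,r})\ge e$. The value of $e$ is given by \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dens}]
Theorem~\ref{th:main} and Proposition~\ref{prop:low} imply $\Ex\,\cE[\sigma_Y]\to e$. With the weak topology of $L^2$, the set $\cK$ is compact and metrizable, and $\cE$ is continuous on it. Along a subsequence, the law of $\sigma_Y$ thus converges to a probability measure $\tilde\mu$ on $\cK$ with $\int\cE\,d\tilde\mu=e$. This measure is carried by the minimizers of $\cE$ on $\cK$.

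Let $f_1,\dots,f_k$ be continuous on $\Omega$ and bounded by $1$. Expand $\prod_i\int f_i\,d\mu_Y$ as an average over $m^k$ tuples of indices. A fraction at most $k^2/m$ of the tuples contain a repeated index, and each other tuple has expectation $\int(f_1\otimes\dots\otimes f_k)\rho_{\psi_N}^{(k)}$. Using \eqref{c2} and $\Ex\|\rho_Y-\sigma_Y\|_2\to0$, we obtain
\begin{align*}
\int(f_1\otimes\dots\otimes f_k)\,\rho_{\psi_N}^{(k)}
&=\Ex\prod_{i=1}^k\int f_i\,d\mu_Y+o(1)\\
&=\Ex\prod_{i=1}^k\int f_i\,\sigma_Y+o(1)
\longrightarrow\int_\cK\Big(\prod_{i=1}^k\int f_i\,\sigma\Big)\,d\tilde\mu(\sigma).
\end{align*}
Such products span a dense subspace of $C(\Omega^k)$, so $\rho_{\psi_N}^{(k)}\overset{*}{\rightharpoonup}\int\sigma^{\otimes k}d\tilde\mu(\sigma)$. Let $\mu$ be the image of $\tilde\mu$ under $\sigma\mapsto\sigma-q/\nu$. By \eqref{shift}, it is carried by the minimizers of $\cE$ on $\mathcal D_{qLL}$.
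\end{proof}

\begin{remark}[Integrable positive parts]\label{rem:L1}
Theorem~\ref{th:main} remains true when $V_+,w_+\in L^1$ and $V_-,w_-\in L^2$, the quadratic form being allowed to take the value $+\infty$. This covers the Coulomb repulsion. To see it, replace the potentials by $\min(V,\tau)$ and $\min(w,\tau)$, which lie in $L^2$, and put $\varepsilon_\tau=\|(V-\tau)_+\|_1+\|(w-\tau)_+\|_1$. The replacement lowers $\sH_N$ and changes $\cE$ on $\cK$ by at most $C\varepsilon_\tau$. It also changes the energy per particle of the states in Proposition~\ref{prop:up} by at most $C\varepsilon_\tau$, since their densities are bounded independently of the potentials. Hence $\limsup|E_N^0/N-\hbar b\,E^{q,r}-e|\le C\varepsilon_\tau$, and $\varepsilon_\tau\to0$ as $\tau\to\infty$.
\end{remark}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}

\bibitem{BH} F.~G.~S.~L. Brand\~ao and A.~W. Harrow, \emph{Quantum de Finetti theorems under local measurements with applications}, Comm. Math. Phys. 353 (2017).

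\bibitem{C} L. Charles, \emph{Landau levels on a compact manifold}, Ann. H. Lebesgue 7 (2024), 69--121.

\bibitem{DF} P. Diaconis and D. Freedman, \emph{Finite exchangeable sequences}, Ann. Probab. 8 (1980), 745--764.

\bibitem{FLS} S. Fournais, M. Lewin and J.~P. Solovej, \emph{The semi-classical limit of large fermionic systems}, Calc. Var. Partial Differential Equations 57 (2018), 105.

\bibitem{FM} S. Fournais and P.~S. Madsen, \emph{Semi-classical limit of confined fermionic systems in homogeneous magnetic fields}, Ann. Henri Poincar\'e 21 (2020); arXiv:1907.00629.

\bibitem{FLLS} R.~L. Frank, M. Lewin, E.~H. Lieb and R. Seiringer, \emph{A positive density analogue of the Lieb--Thirring inequality}, Duke Math. J. 162 (2013); arXiv:1108.4246.

\bibitem{G} T. Gamet, \emph{Semi-classical limit of an attractive Fermi gas in one or two dimensions}, arXiv:2602.21640 (2026).

\bibitem{GR} T. Girardot and N. Rougerie, \emph{Semiclassical limit for almost fermionic anyons}, Comm. Math. Phys. 387 (2021).

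\bibitem{LL} J.-M. L\'evy-Leblond, \emph{Nonsaturation of gravitational forces}, J. Math. Phys. 10 (1969), 806--812.

\bibitem{L} E.~H. Lieb, \emph{Variational principle for many-fermion systems}, Phys. Rev. Lett. 46 (1981), 457--459.

\bibitem{LSY} E.~H. Lieb, J.~P. Solovej and J. Yngvason, \emph{Ground states of large quantum dots in magnetic fields}, Phys. Rev. B 51 (1995), 10646--10665.

\bibitem{LY} E.~H. Lieb and H.-T. Yau, \emph{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}, Comm. Math. Phys. 112 (1987), 147--174.

\bibitem{P} D. P\'erice, \emph{Multiple Landau level filling for a large magnetic field limit of 2D fermions}, J. Math. Phys. 65 (2024); arXiv:2212.03780.

\bibitem{RT} P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. ACM--SIAM Symposium on Discrete Algorithms (2012).

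\bibitem{R} M. Rumin, \emph{Balanced distribution-energy inequalities and related entropy bounds}, Duke Math. J. 160 (2011), 567--597.

\end{thebibliography}

\end{document}
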